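# Immersion Testing and First-Order Logic with Edge-Disjoint Paths are Fixed-Parameter Tractable in Eulerian Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one can decide in time $f(H)\cdot|G|^{O(1)}$ whether a digraph $H$ immerses in an Eulerian digraph $G$. This answers a question of Cavallaro, Kawarabayashi and Kreutzer, and it needs no bound on the degree or the genus of $G$.

The result is a special case of an algorithmic meta-theorem: model checking for first-order logic with directed edge-disjoint paths predicates is fixed-parameter tractable on Eulerian digraphs. It follows that hitting and packing immersions in Eulerian digraphs, and pivot-minor testing in circle graphs, are fixed-parameter tractable. Strong immersion behaves differently. Testing for it is fixed-parameter tractable when the maximum degree is part of the parameter, and is otherwise NP-complete for a fixed Eulerian digraph on five vertices.

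## 1 Introduction

The theory of graph minors has an order-theoretic half and an algorithmic half. The first provides finite sets of obstructions. The second finds a given obstruction in polynomial time, with an exponent that does not depend on the obstruction [20]. For immersions of undirected graphs, the first half is due to Robertson and Seymour [21] and the second to Grohe, Kawarabayashi, Marx and Wollan [18]. The algorithmic theory was later extended to hitting problems [10], and then to first-order logic with disjoint paths predicates on classes excluding a minor [17] or a topological minor [22].

An *immersion* of a digraph $H$ in a digraph $G$ maps the vertices of $H$ to distinct vertices of $G$, and the edges of $H$ to pairwise edge-disjoint directed paths between the corresponding vertices. It is *strong* if no image of a vertex is an internal vertex of one of the paths.

*Directed graphs.* General digraphs admit no such algorithmic theory, since finding two edge-disjoint paths with prescribed ends is NP-complete [12]. Semi-complete digraphs are a known exception [11]. For Eulerian digraphs, in which every vertex has equal in- and out-degree, Cavallaro, Kawarabayashi and Kreutzer proved that the edge-disjoint paths problem is fixed-parameter tractable [4]. They went on to prove well-quasi-ordering theorems for Eulerian digraphs on a fixed surface and of bounded carving width [5, 6].

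Their test for an immersion of $H$ tries all images of $V(H)$, so its exponent grows with $H$. They ask in [5] whether this can be avoided, already for maximum degree four on a fixed surface.

### 1.1 Our contributions

#### 1.1.1 Main results

We begin with a limitation. The proof uses the balancing vertex from the antichain construction in [5].

**Theorem 1.1.** *There is an Eulerian digraph $H$ on five vertices for which it is NP-complete to decide whether $H$ strongly immerses in a given Eulerian digraph.*

*Proof.* Let $H$ consist of two directed triangles $zs_1t_1$ and $zs_2t_2$, with $2,3,4,5,6$ loops at $s_1,t_1,s_2,t_2,z$ respectively.

By [12], it is NP-complete to decide whether a digraph $G_0$ has edge-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. We may assume that the terminals have degree one and that all in- and out-degrees are at most two. To see this, start from the vertex-disjoint problem and replace each vertex by a binary in-tree, an edge and a binary out-tree.

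Make $G_0$ Eulerian by adding a vertex $z$ and the necessary edges to and from $z$. Then add the same loops as in $H$. The vertices $s_1,t_1,s_2,t_2$ now have in-degrees $3,4,5,6$, and all other vertices except $z$ have in-degree at most two. Hence every immersion of $H$ fixes the five named vertices. A strong immersion therefore exists exactly when the two paths exist in $G_0$. ∎

Our first main result shows that this is the only difficulty.

**Theorem 1.2.** *There are a computable function $f$ and an algorithm that, given a digraph $H$ and an Eulerian digraph $G$, decides in time $f(H)\cdot|G|^{O(1)}$ whether $H$ immerses in $G$. Strong immersion can be decided in time $f(H,\Delta(G))\cdot|G|^{O(1)}$.*

To state the second main result, consider digraphs whose vertices and edges may be coloured. The logic $\mathrm{FO}[\mathrm{edp}]$ has variables for vertices and edges, Boolean connectives, and both quantifiers. Its atoms are equalities, colour tests, and the predicates
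$$\mathrm{edp}(s_1,t_1,\dots,s_k,t_k;\,f_1,\dots,f_l).$$
This predicate says that there are pairwise edge-disjoint non-empty directed paths from $s_i$ to $t_i$, for $i\le k$, that avoid the edges $f_1,\dots,f_l$.

The logic $\mathrm{FO}^+[\mathrm{edp}]$ also has the head and tail relations. In addition it allows vertices among the $f_j$, and these must not be internal vertices of the paths.

The *imbalance* of $G$ is the least number of edges whose addition makes $G$ Eulerian.

**Theorem 1.3.** *Let $G$ be a coloured digraph of imbalance $b$. Whether $G$ satisfies a sentence $\varphi$ can be decided*

1. *in time $f(|\varphi|,b)\cdot|G|^{O(1)}$ if $\varphi\in\mathrm{FO}[\mathrm{edp}]$, and*
2. *in time $f(|\varphi|,b,\Delta(G))\cdot|G|^{O(1)}$ if $\varphi\in\mathrm{FO}^+[\mathrm{edp}]$,*

*where $f$ is computable and the exponents are absolute constants.*

Under the usual complexity assumptions, none of the restrictions can be dropped. The parameter $b$ is needed by [12]. Without a degree bound, avoiding vertices is NP-hard by Theorem 1.1. Also without a degree bound, the head and tail relations express the clique problem in symmetric digraphs.

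Theorem 1.2 follows from Theorem 1.3 by quantifying existentially over distinct images of the vertices of $H$. Colours give the rooted version as well.

The paper is algorithmic throughout. It does not address the well-quasi-ordering conjectures of [5].

#### 1.1.2 Applications

**Immersion-closed properties.** Every class of Eulerian digraphs defined by finitely many excluded immersions can now be recognised in time $O(|G|^{C})$, for one absolute constant $C$. By the main theorem of [5], this covers every immersion-closed property of the digraphs of maximum degree four that are Eulerian embeddable in a fixed surface. This is the improvement asked for in [5].

**Hitting and packing immersions.**

**Corollary 1.4.** *Let $\mathcal H$ be a finite set of digraphs and $G$ an Eulerian digraph. The following problems are fixed-parameter tractable in $k$ and $\mathcal H$.*

1. *Can all immersions of members of $\mathcal H$ in $G$ be destroyed by deleting at most $k$ edges?*
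2. *Does $G$ contain $k$ pairwise edge-disjoint immersions of members of $\mathcal H$?*

*Proof.* For the first problem, quantify existentially over the deleted edges and universally over the images of vertices. For the second, use existential quantifiers and put the paths of all $k$ copies into one atom. ∎

**Pivot-minors of circle graphs.** Testing for a fixed pivot-minor was studied in [9], where its complexity is left open even for some graphs on four vertices. We settle the problem for circle graphs.

**Corollary 1.5.** *Whether a graph $H$ is isomorphic to a pivot-minor of a circle graph $J$ can be decided in time $f(H)\cdot|J|^{O(1)}$.*

*Proof.* Compute a chord diagram of $J$ [23]. It defines a digraph $G$, with all in- and out-degrees two, and an Euler tour of $G$ whose interlace graph is $J$. We use the standard correspondence between pivoting and changing directed Euler tours (see [5, 15]). Under it, the pivot-minors of $J$ are the interlace graphs of the $4$-regular Eulerian digraphs that immerse in $G$, with one Euler tour chosen in each component. List all such digraphs on $|V(H)|$ vertices that have $H$ as an interlace graph, and apply Theorem 1.2 to each. ∎

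### 1.2 Related Work

We use two results on Eulerian digraphs without proof. One is the irrelevant cycle theorem of [4], in the weak form of Theorem 3.1. The other is the grid theorem of Johnson [19], which also appears in [4, 5]. The terms *router* and *swirl* come from [4]. Lemmas 4.3 and 5.1 are variants of the flat swirl theorem and the routing theorem of that paper, and we prove them in the forms we need.

The overall strategy is the irrelevant vertex method of [18, 20]. Golovach, Stamoulis and Thilikos introduced the combing of a linkage through prescribed rails [16], and the idea of giving each quantifier its own shrinking domain [17]. Schirrmacher, Siebertz, Stamoulis, Thilikos and Vigny [22] used a large clique minor to make disjoint paths predicates first-order definable. We adapt all three ideas. Our combing lemma is directed and uses no drawing, so we need neither a two-paths theorem nor a structure theorem.

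Galby, Sharma and van der Steenhoven [14] recently developed treewidth reduction, and a reduction to unbreakable instances, for cut problems on Eulerian digraphs. Barabash, Geelen, McCarty, McFarland and Wollan [2] test for full immersions in labelled undirected $4$-regular graphs, which corresponds to vertex-minors rather than pivot-minors. To our knowledge, Theorem 1.2 was open even for maximum degree four.

## 2 High level overview of the proof

We first reduce to digraphs of maximum degree four and to formulas whose variables are edges. Each quantifier receives its own domain. While the treewidth is large, we shrink the domains and then the digraph, without changing the answer. Once the treewidth is small, Courcelle's theorem applies.

Large treewidth yields a grid of edge-disjoint cycles. Either many distant cycles of this grid meet, which produces a router, or a large square of the grid has only short-range intersections.

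**The router case.** Beyond a minimum cut, a router realises every pairing. The paths predicates thus become local, where two edges count as close if they lie together behind a small cut. By Gaifman's theorem we can move all domains behind one cut of bounded order. We then replace the other side of that cut by a small gadget.

**The nest case.** A square with only short-range intersections contains many concentric separating cycles. We show that every linkage can be made to cross one of them at prescribed vertices only. Flows achieve this up to a permutation of the paths, and a pigeonhole argument makes the permutations cancel. The inside can then be summarised by a bounded amount of information. We use this twice: to clear the domains from part of the square, and to find a vertex there that can be split off.

## 3 Preliminaries

Digraphs are finite and may have loops and parallel edges. As in [5], *paths* and *cycles* are directed and may repeat vertices but not edges. So every connected Eulerian digraph with an edge can be traversed as a cycle. Connectivity and treewidth refer to the underlying graph.

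The *order* $\delta(X)$ of a vertex set $X$ is the number of edges with exactly one end in $X$. The function $\delta$ is submodular. In an Eulerian digraph, half of these edges enter $X$.

*Bounded* means bounded by a computable function of the parameters. *Efficiently* means in fixed-parameter time with an absolute exponent.

A *network* is an Eulerian digraph in which every vertex has degree two or four. A *routing* chooses at each vertex a bijection from the entering edges to the leaving edges. It partitions the edges into cycles, which we call its *circuits*. Every family of edge-disjoint paths and cycles extends to a routing.

To *split off* a vertex $v$, we remove it and merge the edges paired by a chosen bijection at $v$, discarding any cycle left without vertices. The result contains $G-v$, so the treewidth drops by at most one.

A *$t$-router* is a family of $t$ edge-disjoint cycles, any two of which share a vertex.

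The *switchboard* $S_p$ consists of $p$ parallel paths, called *wires*, in which neighbouring wires share one vertex for each comparison made by bubble sort. It is acyclic and has at most $p^2$ internal vertices. It realises every bijection from inputs to outputs by edge-disjoint paths.

In the next theorem, $G+D$ is an instance of the edge-disjoint paths problem: each edge $(t,s)$ of $D$ demands a path from $s$ to $t$ in $G$.

**Theorem 3.1** ([4]). *There is a computable function $w_0$ with the following property. Let $G+D$ be Eulerian with $|E(D)|\le p$, where terminals have degree two and all other vertices have degree four. If the instance has a solution and $\mathrm{tw}(G+D)>w_0(p)$, then it has a solution that leaves some edge of $G$ unused.*

This is the combinatorial content of the algorithm in [4, Section 2]. Above its treewidth threshold, that algorithm deletes a cycle without changing the answer, possibly after reducing pieces behind cuts of order two and four. A solution of the smaller instance lifts to a solution that avoids the edges of this cycle.

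**Theorem 3.2** ([4, 19], see [5]). *There is a computable function $w_1$ such that every network of treewidth at least $w_1(n)$ immerses an $n$-swirl. In particular, it contains edge-disjoint cycles $F_z$, $z\in[n]^2$, such that $F_z$ and $F_{z'}$ share a vertex whenever $z$ and $z'$ are adjacent in the grid.*

The next statement is the standard bound on important cuts.

**Theorem 3.3** (see [8, Section 8.2]). *Let $v$ be a vertex and $Z$ a vertex set of a graph. Among the connected sets of order at most $\lambda$ that contain $v$ and avoid $Z$, at most $4^\lambda$ are maximal under inclusion. These can be listed efficiently.*

**Theorem 3.4** (Gaifman locality [13]). *For every first-order formula $\psi(\bar x,y)$ over a relational vocabulary, one can compute $\rho$ and $q$ such that the following holds in every structure. Suppose that $y$ and $y'$ have Gaifman distance more than $2\rho+1$ from $\bar x$. Suppose also that their $\rho$-neighbourhoods, with $y$ and $y'$ marked, satisfy the same sentences of quantifier rank $q$. Then $\psi(\bar x,y)$ holds if and only if $\psi(\bar x,y')$ does.*

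We also use that bounded treewidth can be tested efficiently [3]. On structures of bounded treewidth, monadic second-order (MSO) formulas can be evaluated, and witnesses found, efficiently [1, 7]. The existence of edge-disjoint paths with prescribed ends is expressible in MSO.

Distances in grids are taken in the maximum norm. The following lemma is folklore.

**Lemma 3.5.** *For every $q$ one can compute $D$ with the following property. Let $Z$ be a set of at most $q$ points of a grid, at distance more than $D$ from each other and from the boundary. Then for every partition of $Z$ there are pairwise disjoint connected sets of points, one containing each class.*

*Proof.* There are finitely many ways to place and partition at most $q$ distinct interior points of a grid with at most $q+2$ rows and columns. In each case the classes can be joined by disjoint polygonal arcs. So for some computable $\gamma$, they can be joined by disjoint connected sets once $\gamma$ new lines are inserted between any two consecutive lines.

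Put $D=(\gamma+2)^{(q+2)^2}$. Consider the coordinates of $Z$ and of the boundary, in both directions. By the pigeonhole principle there is $\sigma$ with $1\le\sigma\le D$ such that any two coordinates in the same direction differ by at most $\sigma$ or by more than $(\gamma+2)\sigma$. Contract the lines spanned by each cluster of coordinates to a single line. The points of $Z$ remain distinct and interior, and consecutive clusters have at least $\gamma$ lines between them. The first paragraph now applies. ∎

## 4 The general framework

### 4.1 Return Maps and Types

Let $\bar e$ be a tuple of edges of a network $G$. The *return map* of a routing sends each entry of $\bar e$ to the next entry on its circuit. It is a permutation of the set of entries. Let $\Pi(G;\bar e)$ be the set of all return maps, recorded in terms of positions in $\bar e$.

Fix $r\ge1$ and a finite set of colours. These are the parameters from now on. An *instance* is an edge-coloured network $G$ together with *domains* $D_1,\dots,D_r\subseteq E(G)$.

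The *type* $\mathrm{tp}(\bar e)$ of an $r$-tuple records:

- the equalities between its entries, and their colours;
- which entries *succeed* which, where $f$ succeeds $e$ if the head of $e$ is the tail of $f$;
- the set $\Pi(G;\bar e)$.

For a tuple of length $i<r$, put
$$\mathrm{tp}(\bar e)=\{\mathrm{tp}(\bar e y):y\in D_{i+1}\}.$$
The type of the instance is the type of the empty tuple. Two instances are *equivalent* if they have the same type. The number of types is bounded, and each type is definable in MSO.

**Observation 4.1.** *Let $D_i'\subseteq D_i$ for all $i$. Suppose that for all $i$, all $\bar x\in D'_1\times\dots\times D'_{i-1}$ and all $y\in D_i$, there is $y'\in D_i'$ with $\mathrm{tp}(\bar xy)=\mathrm{tp}(\bar xy')$. Then replacing every $D_i$ by $D_i'$ gives an equivalent instance.*

Indeed, by downward induction on their length, tuples from the new domains keep their types.

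**Lemma 4.2.** *Theorem 1.3 holds if the type of an instance can be computed efficiently.*

*Proof.* Add $b$ edges to make $G$ Eulerian, and give each its own colour. Name them by variables, exclude them from the other quantifiers, and add them to the list of avoided edges in every atom. Give each isolated vertex a special colour and a loop. Exclude these loops from the quantifiers, and make an $\mathrm{edp}$ atom false if one of its terminals has the special colour.

Let $\ell\ge1$ bound the number of paths in an atom. For $\mathrm{FO}^+[\mathrm{edp}]$, let $\ell$ also bound the in-degrees. Replace each vertex $v$ of in-degree $d$ by two copies of $S_d$ in series, and keep the original edges between the gadgets. Put $d'=\min(d,\ell)$. Between the two copies, insert on the first $d'$ wires a copy of $S_{d'}$, followed on the $i$-th wire by a path of two edges $a_{v,i},b_{v,i}$. The result is a network of size $O(|G|^2)$.

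The inserted part is connected and has bounded size. Colour its edges by $d'$ and by their positions. Then all $a_{v,i}$ and $b_{v,i}$ are first-order definable from $a_{v,1}$ using succession. We let $a_{v,1}$ represent $v$.

Suppose that edge-disjoint paths of $G$ have $x$ starts, $y$ ends and $z$ passages at $v$. Then $x,y\le d'$ and $\max(x,y)+z\le d$. In the network we let the paths start with $b_{v,1},\dots,b_{v,x}$, end with $a_{v,1},\dots,a_{v,y}$, and pass through on the remaining wires. Conversely, edge-disjoint paths from $b$-edges to $a$-edges project to edge-disjoint paths of $G$. These are non-empty because the gadgets are acyclic.

Paths with prescribed first and last edges that avoid some further edges exist if and only if some return map on all these edges sends each first edge to its last edge. So every $\mathrm{edp}$ atom becomes a finite disjunction of statements about return maps.

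For $\mathrm{FO}^+[\mathrm{edp}]$ we have $d'=d$, and we colour the whole gadget. Heads and tails are then definable. To forbid passages through $v$, we add all $a_{v,i}$ and $b_{v,i}$ to the tuple.

Write the resulting sentence in prenex form with $r$ variables, and take $D_i$ to be the set of all edges. The return maps of a tuple determine those of its subtuples. Hence the type of this instance determines the truth of the sentence. ∎

### 4.2 Routers and Calm Squares

An *$n$-cover* of a network is a family of cycles $(F_z)_{z\in[n]^2}$ as in Theorem 3.2 that partitions the edge set of a component. Let $Q\subseteq[n]^2$ be a square disjoint from the boundary. We call $Q$ *$D$-calm* if $F_z$ and $F_{z'}$ are vertex-disjoint whenever $z\in Q$ and $z'$ has distance more than $D$ from $z$. Put $F(Q)=\bigcup_{z\in Q}F_z$.

**Lemma 4.3.** *From $t$ and $c$ one can compute $D$, and from $t$, $c$ and $n_0$ one can compute $w$, such that the following holds. Given a network $G$ and a set $X$ with $\delta(X)\le c$ and $\mathrm{tw}(G[X])>w$, one can efficiently find either*

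1. *a $t$-router in $G[X]$, or*
2. *a cover of $G$ with a $D$-calm square $Q$ of side $n_0$ such that $\mathrm{tw}(F(Q))\le w$.*

*Proof.* Put $t'=t+c+3$ and $q=t'(t'-1)$. Take $D$ from Lemma 3.5 for $2q$ points. Let $n$ be large enough for the following claim, and put $w=w_1(n)$.

**Claim.** *Consider an $n$-cover all of whose cycles meet $X$. Suppose that at most $c+1$ points are declared forbidden, including every $z$ for which $F_z$ has a vertex outside $X$. Then one can efficiently find outcome 1, or a $D$-calm square of side $n_0$ without forbidden points.*

*Proof of the claim.* The *margin* is the set of points within distance $D$ of the boundary. Choose many squares of side $n_0$ without forbidden points, at distance more than $2D+1$ from each other and from the margin. Suppose that none of them is calm. Then the $i$-th square contains a point $a_i$, and there is a point $b_i$ at distance more than $D$ from $a_i$, such that $F_{a_i}$ and $F_{b_i}$ share a vertex $x_i$.

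It suffices to find a $t'$-router all of whose cycles meet $X$, because at most $c/2$ of these cycles can leave $X$.

*Case 1: $q$ of the $b_i$ lie in the margin, or $q$ of them equal one point $b$ outside it.* Let $K$ be the union of the cycles of the margin, or $F_b$, respectively. Traverse $K$ as a cycle, and renumber so that it visits $x_1,\dots,x_q$ in this order. These vertices are distinct, since every vertex has degree at most four.

Take a network on $\binom{t'}2$ vertices that is the union of a $t'$-router. Let $u_1,\dots,u_q$ be the vertex sequence of an Euler tour of it. Pair $i$ with $i'$ if $u_i=u_{i'}$. By Lemma 3.5, the paired points $a_i,a_{i'}$ can be joined by disjoint connected sets that avoid the margin, or avoid $b$, respectively. The cycles of each such set form a connected Eulerian digraph. It therefore contains edge-disjoint paths from $x_i$ to $x_{i'}$ and back.

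Map each edge $u_iu_{i+1}$ to the segment of $K$ from $x_i$ to $x_{i+1}$, with indices modulo $q$. Consider the two router cycles through $u_i=u_{i'}$. If both follow the Euler tour there, insert the closed walk from $x_i$ to $x_{i'}$ and back into the image that passes $x_i$. Otherwise complete each image with one of the two paths. In both cases the two images share a vertex. This gives a $t'$-router, each of whose cycles contains some $x_i\in X$.

*Case 2: otherwise.* Discard the pairs with $b_i$ in the margin. A ball of radius $D$ now contains at most one $a_i$ and fewer than $q(2D+1)^2$ of the $b_i$. So, if we started with enough squares, we can greedily choose $\binom{t'}2$ pairs whose points are pairwise at distance more than $D$.

Assign these pairs to the two-element subsets $\{j,k\}$ of $[t']$. Put one point of the pair in class $j$ and the other in class $k$. Lemma 3.5 gives disjoint connected sets containing the classes. The unions of their cycles form a $t'$-router, and each of them meets $X$. ◇

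We maintain a subgraph $F$ of $G[X]$ of treewidth more than $w$. Initially $F=G[X]$. In later rounds $F$ is connected and Eulerian, and the remaining edges of its component form a connected subgraph $K_F$.

In the first round we split off all vertices outside $X$. In later rounds we start from $F$ itself. We then split off vertices one at a time until the treewidth is at most $w$. At that moment it equals $w$. So we can efficiently find the cycles of Theorem 3.2, and we lift them to $G$.

The unused edges of this component of $G$ form an Eulerian digraph. Add each of its components to a cycle that it meets. This gives an $n$-cover all of whose cycles meet $X$. Forbid the at most $c/2$ points whose cycles leave $X$. In later rounds, also forbid the one point whose cycle received $K_F$.

Apply the claim. If it returns a square $Q$ with $\mathrm{tw}(F(Q))>w$, repeat with $F(Q)$ in place of $F$. The grid minus $Q$ is connected, so the invariant holds. From the second round on, $F(Q)$ is a proper subgraph of $F$. Hence there are at most $|E(G)|+1$ rounds. ∎

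## 5 The Router Case

**Lemma 5.1.** *Let $G$ be a network, and let $W\subseteq V(G)$ have order $2p$. Let $C_1,\dots,C_t$ be a router in $G-W$ with $t\ge p^2+5p$. Suppose that $\delta(Y)\ge2p$ for every $Y\subseteq V(G)\setminus W$ that contains some $V(C_i)$. Then every bijection from the edges leaving $W$ to the edges entering $W$ is realised by edge-disjoint paths with all internal vertices outside $W$.*

*Proof.* For $I\subseteq[t]$, let $G_I$ be $G$ without the edges of the cycles $C_i$, $i\in I$. For $Y\subseteq V(G)\setminus W$ put
$$\phi_I(Y)=|\{\text{edges of }G_I\text{ entering }Y\}|+|\{i\in I:V(C_i)\not\subseteq Y\}|.$$
By the max-flow min-cut theorem, $\min\phi_I$ is the largest number of edge-disjoint paths in $G_I$ from $W$ to distinct cycles indexed by $I$.

Start with $I=[t]$, and suppose that $\mu=\min\phi_I<p$. Since $\phi_I$ is submodular, it has a least minimiser $Y^*$. Let $I'$ consist of those $i\in I$ with $V(C_i)\subseteq Y^*$. Fewer than $p$ indices are lost. We claim that $\min\phi_{I'}>\mu$.

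Suppose that $\phi_{I'}(Y)\le\mu$. Then $Y$ contains a cycle indexed by $I'$, so every router cycle meets $Y$. Each cycle indexed by $I\setminus I'$ that is not contained in $Y$ therefore has an edge entering $Y$. This gives $\phi_I(Y)\le\phi_{I'}(Y)\le\mu$, and hence $Y\supseteq Y^*$. But then all cycles indexed by $I'$ lie in $Y$, and $\phi_{I'}(Y)=\delta(Y)/2\ge p$, a contradiction.

After at most $p$ such steps we have $\min\phi_I\ge p$ and $|I|\ge5p$. After renumbering, $G_I$ contains edge-disjoint paths that start with the $p$ edges leaving $W$ and end at vertices $x_i\in V(C_i)$, where $1,\dots,p\in I$. As $G_I$ is Eulerian, its remaining edges contain edge-disjoint paths from $x_1,\dots,x_p$ back to $W$. It remains to link $x_i$ to $x_{\pi(i)}$ within the cycles indexed by $I$, for an arbitrary permutation $\pi$.

Take $4p$ further cycles indexed by $I$. For each $i\le p$, order them by their first meeting with $C_i$, starting from $x_i$. Choose $A_i$ among the first $2p$ and $B_i$ among the last $2p$, so that all $2p$ chosen cycles are distinct. Now go from $x_i$ to $x_{\pi(i)}$ along $C_i$, $A_i$, $B_{\pi(i)}$ and $C_{\pi(i)}$. The two segments used on each $C_i$ are edge-disjoint, and every other cycle is used at most once. ∎

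**Proposition 5.2.** *From the parameters one can compute $c$ and $t$ such that the following holds for every $w$. Suppose we are given an instance, a set $X$ with $\delta(X)\le c$, and a $t$-router in $G[X]$. With $w$ as a further parameter, one can efficiently find either*

1. *a set $X'\subsetneq X$ with $\delta(X')\le c$ and $\mathrm{tw}(G[X'])>w$, or*
2. *an equivalent instance with fewer vertices.*

*Proof.* Call a vertex set *small* if it is disjoint from some router cycle. Every router cycle that meets a small set $Y$ must also leave it. So $Y$ meets at most $\delta(Y)/2$ router cycles. Consequently, a union of small sets whose orders sum to less than $2t$ is small.

All orders below are bounded independently of $t$ and $w$. We choose $t$ last, so large that all unions we form are small and Lemma 5.1 applies to the router cycles that avoid them.

*Neighbourhoods.* Put $\lambda=8r$. For a vertex set $U$, let $N(U)$ be the union of all connected small sets of order at most $\lambda$ that meet $U$. Each such set avoids one of the first $\lambda$ router cycles. If it is not contained in $U$, it contains both ends of an edge between $U$ and its complement.

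By Theorem 3.3, $N(U)$ is therefore the union of $U$ and at most $\delta(U)\lambda4^\lambda$ small sets of order at most $\lambda$. It can be computed efficiently, and
$$\delta(N(U))\le\kappa\,\delta(U),\qquad\text{where }\kappa=1+\lambda^24^\lambda .$$
Call two edges *close* if some connected small set of order at most $\lambda$ contains the ends of both. Edges that share a vertex are close.

*Return maps are local.* Let $\bar e$ have at most $r$ entries. Among the small sets that contain all ends of $\bar e$, consider those of minimum order. This order is at most $\lambda$. By submodularity there is a least such set, which we call $W(\bar e)$.

Each routing defines a partial return map. It sends an entry to the next entry on its circuit, provided that this entry is reached without leaving $W(\bar e)$. Let $\Pi^*(\bar e)$ be the set of these partial maps.

**Claim.** *$\Pi(G;\bar e)$ is the set of all permutations that extend a member of $\Pi^*(\bar e)$. Moreover, $\Pi^*(\bar e)$ is the product of the sets $\Pi^*(\bar a)$, where $\bar a$ ranges over the components of $\bar e$ under closeness.*

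*Proof of the claim.* Every return map extends its partial return map. Conversely, fix a routing on $W=W(\bar e)$ and a permutation $\pi$ that extends its partial map.

An entry outside the domain of the partial map leads to an edge leaving $W$. An entry outside its range is reached from an edge entering $W$. Pair these edges according to $\pi$. Every remaining entering edge leads to a leaving edge without meeting an entry, and we pair these two edges. By the minimality of $\delta(W)$, Lemma 5.1 realises this pairing outside $W$. The resulting return map is $\pi$.

Each component of $G[W]$ contains an entry, and the entries in one component are pairwise close. Let $W_{\bar a}$ be the union of the components that meet $\bar a$. The orders of the sets $W_{\bar a}$ add up to $\delta(W)$. If $W_{\bar a}\ne W(\bar a)$, then exchanging $W_{\bar a}$ for $W(\bar a)$ would contradict the choice of $W$. So $W_{\bar a}=W(\bar a)$, and the product formula follows. ◇

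Let $\mathcal A$ be the structure on $E(G)$ with the following relations: the colours, the domains, succession, closeness, and, for each possible value $\Sigma$, the set of tuples $\bar a$ of at most $r$ distinct edges that are connected under closeness and satisfy $\Pi^*(\bar a)=\Sigma$.

By the claim, each type is defined in $\mathcal A$ by a first-order formula that depends only on the parameters. Take $\rho$ and $q$ from Theorem 3.4, large enough for all these formulas. The *local type* of an edge is the rank-$q$ type of its marked $\rho$-neighbourhood in $\mathcal A$.

*Computing local types.* For an edge $y$, let $B_y$ be obtained from the set of its ends by applying $N$ exactly $r\rho+1$ times. Put $c=8\kappa^{r\rho+1}$, so that $\delta(B_y)\le c$.

The set $B_y$ contains the ends of all edges in the $\rho$-neighbourhood of $y$. It also contains all witnesses to their closeness, and the sets $W(\bar a)$ for tuples of them. All subsets of $B_y$ are small. So the neighbourhood is definable in MSO in $G[B_y]$ together with its boundary edges. Hence the local type of $y$ can be computed efficiently if $\mathrm{tw}(G[B_y])\le w$.

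If some $B_y\subseteq X$ induces treewidth more than $w$, we return $X'=B_y$. This is a proper subset of $X$, since it avoids a router cycle. From now on we assume that there is no such $y$.

*Shrinking the domains.* Put $U_0=V(G)\setminus X$, which is small. Given $U_{i-1}$, apply $N$ to it $r(2\rho+1)+2$ times, and call the result $U_i^-$. Call an edge *far* if it has an end outside $U_i^-$.

A far edge $y$ has Gaifman distance more than $2\rho+1$ from every edge of $G[U_{i-1}]$. It also satisfies $B_y\subseteq X$, so we can compute its local type. For each local type of a far edge of $D_i$, select one such edge. Let $U_i$ consist of $U_i^-$ and the ends of the selected edges.

Put $D_i'=D_i\cap E(G[U_i])$. By Theorem 3.4, these sets satisfy the hypothesis of Observation 4.1. We may thus assume that all domains lie in $G[U_r]$, where $U_r$ is small and has bounded order.

*Shrinking the network.* Use minimum cuts to find a small set $W\supseteq U_r$ of minimum order, say $2p$. Replace $G-W$ by $S_p$. By Lemma 5.1, both realise all bijections between the boundary edges of $W$. So every tuple from the domains keeps its type. Finally, $G-W$ has at least $\binom{t-p}2>p^2$ vertices, so the new instance is smaller. ∎

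## 6 The Nest Case

With $w_0$ as in Theorem 3.1, fix
$$h=2w_0(r)+4,\qquad B=4(h!+2),\qquad M=hB^h .$$

**Definition 6.1.** A *nest of depth $m$* in a network $G$ is a partition of $E(G)$ into Eulerian sets $E_0,\dots,E_m$, called *levels*, with the following properties.

1. The edges at any vertex lie in one level or in two consecutive levels.
2. The levels $E_1,\dots,E_{m-1}$ are connected.
3. For $0\le j<m$ there are distinct vertices $v_{j,1},\dots,v_{j,h+1}$, each incident with both $E_j$ and $E_{j+1}$.
4. For $1\le j<m$ there are edge-disjoint cycles $Q_{j,1},\dots,Q_{j,h+1}\subseteq E_j$ such that $Q_{j,a}$ contains $v_{j-1,a}$ and $v_{j,a}$.

The vertices incident with both $E_j$ and $E_{j+1}$ form *interface $j$*. Each of them has one entering and one leaving edge in each of the two levels. A routing *crosses* at such a vertex if it pairs edges of different levels. It is *$j$-combed* if it crosses interface $j$ only at vertices among $v_{j,1},\dots,v_{j,h}$.

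Calm squares contain nests. Let $Q$ be $D$-calm, let $z_0\in Q$ and $R\ge h+1$, and put $R_j=R+(m-j)D$. Suppose that all points within distance $R_1+1$ of $z_0$ lie in $Q$. We assign the cycles of the cover to levels as follows:

- $F_z$ belongs to level $m$ if $\mathrm{dist}(z,z_0)\le R$;
- $F_z$ belongs to level $j$, for $1\le j<m$, if $R_{j+1}<\mathrm{dist}(z,z_0)\le R_j$;
- all other edges belong to level $0$.

Property 1 holds by calmness, and property 2 holds because the annuli are connected in the grid. Let $Q_{j,a}$ be the union of the cycles at the points $z_0+(x,a)$ with $R_{j+1}<x\le R_j$. Let $v_{j,a}$ be a common vertex of the cycles at $z_0+(R_{j+1},a)$ and $z_0+(R_{j+1}+1,a)$. This gives properties 3 and 4.

### 6.1 Combing

**Lemma 6.2.** *Consider a nest of depth $m$, and let $1\le\alpha<\beta<m$ with $\beta-\alpha\ge M$. Let $\bar e$ be a tuple of at most $r$ edges, none of which lies in the levels $\alpha,\dots,\beta$. Then every $\pi\in\Pi(G;\bar e)$ is the return map of a routing that is $j$-combed for some $j$ with $\alpha\le j<\beta$.*

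*Proof.* Traverse each of the levels $\alpha,\dots,\beta$ as a single cycle. This defines a reference bijection at every vertex incident with these levels, and no reference bijection crosses.

Among the routings with return map $\pi$, choose $\mathcal R$ to differ from the reference at as few of these vertices as possible. Let $S$ be the set of vertices at which it differs. Then:

$(*)$ Every circuit of $\mathcal R$ through a vertex of $S$ contains an entry of $\bar e$.

Otherwise, changing the bijection at that vertex would either split the circuit in two or insert it into another circuit. Neither operation changes the return map, which contradicts the choice of $\mathcal R$.

Let $\alpha\le a<b\le\beta$. A *traversal* of $[a,b]$ is a subpath of a circuit of $\mathcal R$ that has one end edge in level $a$, the other in level $b$, and all remaining edges strictly between these levels.

**Claim 1.** *If $b-a\ge h$, then $[a,b]$ has fewer than $h$ traversals.*

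*Proof of the claim.* Cut every entry $e$ into an edge that ends at a new terminal $t_e$ and an edge that starts at a new terminal $s_e$. Demand a path from $s_e$ to $t_{\pi(e)}$ for each $e$. Split off all original vertices outside $S$ according to $\mathcal R$, and call the result $G_S$.

Every solution in $G_S$ extends to a routing of $G$ with return map $\pi$ that agrees with $\mathcal R$ outside $S$. A vertex has at most two bijections, so this routing equals $\mathcal R$ by minimality. By $(*)$, the solution uses all edges of $G_S$. Theorem 3.1 now gives $\mathrm{tw}(G_S)\le w_0(r)$.

Outside $S$, the routing $\mathcal R$ agrees with the reference. So each level in $[a,b]$ yields a connected subgraph of $G_S$ on its vertices in $S$. Each traversal also yields a connected subgraph, on its internal vertices in $S$. This subgraph meets all those levels, because the traversal changes level only at vertices of $S$.

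A vertex belongs to at most two levels and is internal to at most two traversals. Given $h$ traversals, the unions of one level and one traversal would therefore form a bramble of order at least $h/2$. Then $\mathrm{tw}(G_S)\ge h/2-1>w_0(r)$, a contradiction. ◇

Divide $[\alpha,\alpha+M]$ into $B$ equal parts. Every traversal of the whole interval contains a traversal of each part. If some part has more traversals than the whole, pass to that part and repeat. By Claim 1, this happens fewer than $h$ times.

We arrive at levels $a_0<\dots<a_B$, at least $h$ apart, such that $[a_0,a_B]$ and all $[a_s,a_{s+1}]$ have the same number of traversals. Along a circuit, traversals alternate in direction. So this number is $2k$ for some $k$ with $2k<h$, and $k$ traversals run in each direction. Let $T_1,\dots,T_{2k}$ be the traversals of $[a_0,a_B]$.

Every traversal of a part lies in some $T_i$, and each $T_i$ contains exactly one traversal of each part. We read each $T_i$ from its end in level $a_0$, whatever its direction. Once it has reached level $a_{s+1}$, it never returns to level $a_s$.

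**Claim 2.** *If $k=0$, then $\mathcal R$ is $a_1$-combed. If $k>0$, then every edge of the levels $a_1,\dots,a_{B-1}$ lies on some $T_i$.*

*Proof of the claim.* Take an edge in these levels whose circuit contains an entry. Follow the circuit in both directions until it reaches level $a_0$ or $a_B$. If it reached the same one of these levels both times, the first or the last part would have a traversal outside the $T_i$. So the edge lies on some $T_i$.

If $k=0$, it follows from $(*)$ that no vertex of $S$ is incident with these levels. Hence $\mathcal R$ does not cross interface $a_1$.

If $k>0$, the reference cycle of each of these levels passes through $S$. The circuit of any edge in such a level follows the reference cycle until it meets $S$. By $(*)$, it contains an entry. ◇

Assume from now on that $k>0$. For $1\le s\le h!$, take from each $T_i$ the segment between its first edge in level $a_{4s}$ and its first edge in level $a_{4s+4}$. Call these two edges the *left* and the *right port* of the segment, and regard their outer ends as new vertices. Let $N_s$ be the union of the $2k$ segments. By Claim 2 and the monotonicity above, $N_s$ contains the levels $a_{4s+1},\dots,a_{4s+3}$ entirely. Put $j_s=a_{4s+2}$.

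**Claim 3.** *There are $2k$ edge-disjoint paths in $N_s$, each with a left and a right port as its end edges, that cross interface $j_s$ only at $v_{j_s,1},\dots,v_{j_s,k}$.*

*Proof of the claim.* Write $j=j_s$ and $Z=\{v_{j,1},\dots,v_{j,k}\}$. Let $N^-$ consist of the edges of $N_s$ in levels at most $j$. It is balanced everywhere except at the outer ends of the left ports. At interface $j$, this holds because $E_j\subseteq N^-$.

Let $Y\supseteq Z$ be a vertex set that contains no outer end of a port. Then equally many edges of $N^-$ enter and leave $Y$. Suppose that there are fewer than $2k$ such edges in total. Then some level $i$ with $a_{4s+1}\le i\le j$ contains none of them. Being connected, this level lies inside $Y$ or outside $Y$.

- If it lies inside, then each of the $2k$ segments has an edge of the cut between its left port and its first visit to level $i$.
- If it lies outside, then each of the $k$ edge-disjoint connected Eulerian digraphs $Q_{i,a}\cup\dots\cup Q_{j,a}$, $a\le k$, has two edges in the cut.

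Both cases are contradictions. By Menger's theorem, $N^-$ contains $k$ edge-disjoint paths from the entering left ports to $Z$. Their ends are distinct, because every vertex of $Z$ has in-degree one in $N^-$. By the degree conditions, the remaining edges contain $k$ edge-disjoint paths from the vertices of $Z$ to the other left ports.

The same argument applies to the levels above $j$ and the right ports. Joining the paths of the two sides at $Z$ proves the claim. ◇

The paths of Claim 3 join the left port of $T_i$ to the right port of $T_{\sigma_s(i)}$, for some permutation $\sigma_s$ of $[2k]$. Two of the $h!+1$ products $\sigma_s\cdots\sigma_1$, $0\le s\le h!$, coincide. So some non-empty run of consecutive $\sigma_s$ multiplies to the identity.

For every $s$ in this run, replace the segments by the paths of Claim 3. The new paths use only edges of the old segments, and they join the same pairs of ports at the two ends of the run. Hence we still have edge-disjoint paths realising $\pi$.

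Fix $s$ in the run. All edges at interface $j_s$ belong to $N_s$, so the paths cross this interface only at $v_{j_s,1},\dots,v_{j_s,k}$. They therefore extend to a $j_s$-combed routing. ∎

Let $G_{>j}$ be the network formed by the levels above $j$. Let $\bar g_j$ list the edges of level $j+1$ that enter $v_{j,1},\dots,v_{j,h}$.

A $j$-combed routing consists of a routing of the levels up to $j$, a routing of $G_{>j}$, and a choice of the vertices $v_{j,a}$ at which to cross. This gives the following.

**Observation 6.3.** *Let $\bar a$ consist of the entries of $\bar e$ above level $j$. The return map of a $j$-combed routing on $\bar e$ depends on its routing of $G_{>j}$ only through the return map of that routing on $\bar a\bar g_j$.*

### 6.2 Reducing a Calm Square

**Lemma 6.4.** *Put $m_1=r^22^r(M+1)+1$. From the parameters one can compute $\zeta$ with the following property. Suppose we are given an instance and a nest of depth $m_1$ in which $G_{>0}$ has bounded treewidth. Then one can efficiently shrink the domains, preserving the type, so that at most $\zeta$ edges of level $m_1$ belong to a domain.*

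*Proof.* Let $\mathcal B$ be the structure on $E(G_{>0})$ with the following relations: the colours, the domains, the levels, succession, and, for each $j$ and each possible value $\Sigma$, the set of tuples $\bar a$ of at most $r$ edges above level $j$ with $\Pi(G_{>j};\bar a\bar g_j)=\Sigma$.

Its vocabulary depends only on the parameters. Its relations are definable in MSO in $G_{>0}$, once the levels and the edges $\bar g_j$ are marked. So first-order types in $\mathcal B$ can be computed efficiently.

**Claim.** *Let $\bar e$ and $\bar e'$ have length $r-s$. Let $J\subseteq[1,m_1-1]$ be an interval of at least $2^s(M+1)$ levels that contains no entry of either tuple. Suppose that the entries below $J$ coincide position by position, and that the two subtuples above $J$ have the same rank-$s$ type in $\mathcal B$. Then $\mathrm{tp}(\bar e)=\mathrm{tp}(\bar e')$.*

*Proof of the claim.* Let $s=0$. Equalities, colours and succession agree, since edges on opposite sides of $J$ share no vertex. By Observation 6.3, for each $j\in J$ the $j$-combed routings give the same return maps on both tuples. By Lemma 6.2, these are all the return maps.

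Let $s>0$. Split $J$ into a lower and an upper half, and take $y\in D_{r-s+1}$.

If $y$ lies below the upper half, apply induction to $\bar ey$ and $\bar e'y$ with the upper half as the interval.

Otherwise, since the rank-$s$ types are equal, there is an edge $y'$ such that the subtuples extended by $y$ and by $y'$ have the same rank-$(s-1)$ type. This edge has the same level as $y$ and lies in the same domains. Apply induction to $\bar ey$ and $\bar e'y'$ with the lower half as the interval.

Thus $\mathrm{tp}(\bar e)\subseteq\mathrm{tp}(\bar e')$, and the reverse inclusion follows by symmetry. ◇

Divide $[1,m_1-1]$ into consecutive intervals $I_1<\dots<I_r$, each consisting of $r$ blocks of $2^r(M+1)$ levels.

For $i=1,\dots,r$, classify the edges of $D_i$ above $I_i$ by their rank-$r$ types in $\mathcal B$, with the edges of $Z_1\cup\dots\cup Z_{i-1}$ as constants. Let $Z_i$ contain one edge of each class. Let $D_i'$ consist of $Z_i$ and the edges of $D_i$ that are not above $I_i$. The total size of the sets $Z_i$ is at most a computable number $\zeta$.

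We check the hypothesis of Observation 4.1. Let $\bar x\in D'_1\times\dots\times D'_{i-1}$, let $y\in D_i\setminus D_i'$, and let $y'\in Z_i$ represent the class of $y$. Some block $J$ of $I_i$ contains no entry of $\bar x$. All entries of $\bar x$ above $J$ lie in $Z_1\cup\dots\cup Z_{i-1}$. So the claim gives $\mathrm{tp}(\bar xy)=\mathrm{tp}(\bar xy')$. ∎

**Lemma 6.5.** *Put $m_2=h!M+2$. Suppose we are given an instance and a nest of depth $m_2$ in which $G_{>0}$ has bounded treewidth and contains no edge of a domain. Then one can efficiently find an equivalent instance with fewer vertices.*

*Proof.* For $1\le j<m_2$ compute $P_j=\Pi(G_{>j};\bar g_j)$. This is a non-empty set of permutations of $[h]$.

Let $j+1<m_2$, and take a routing of $G_{>j+1}$ with return map $\pi\in P_{j+1}$. Route level $j+1$ so that each $Q_{j+1,a}$ is a circuit, and then cross at $v_{j+1,1},\dots,v_{j+1,h}$. The result is a $(j+1)$-combed routing of $G_{>j}$, and its return map on $\bar g_j$ is again $\pi$. So $P_{j+1}\subseteq P_j$. By iteration, if $i<j$, then every member of $P_j$ is the return map on $\bar g_i$ of a $j$-combed routing of $G_{>i}$.

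The chain $P_1\supseteq P_2\supseteq\cdots$ has fewer than $h!$ strict steps. Hence there are $\alpha$ and $\beta=\alpha+M<m_2$ with $P_\alpha=P_\beta$.

Consider a tuple from the domains and any return map on it. By Lemma 6.2, this map comes from an $i$-combed routing with $\alpha\le i<\beta$. The part of this routing in $G_{>i}$ has a return map in $P_i=P_\beta$. Replace that part by a $\beta$-combed routing with the same return map on $\bar g_i$. By Observation 6.3, the return map on the tuple does not change.

So every return map is realised without crossing at $v_{\beta,h+1}$. Splitting off this vertex along its non-crossing bijection gives an equivalent instance. ∎

**Proposition 6.6.** *From $D$ and the parameters one can compute $n_0$ such that the following holds for every $w$. Suppose we are given an instance and a $D$-calm square $Q$ of side $n_0$ with $\mathrm{tw}(F(Q))\le w$. With $w$ as a further parameter, one can efficiently find an equivalent instance with fewer vertices.*

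*Proof.* Choose $R$ so that a ball of radius $R$ contains $\zeta+1$ disjoint squares, each large enough for a nest of depth $m_2$. Choose $n_0$ so that $Q$ carries a nest of depth $m_1$ with innermost radius $R$.

Apply Lemma 6.4 to this nest. Afterwards, the cycles of one of the $\zeta+1$ squares contain no edge of a domain. Apply Lemma 6.5 to the nest in that square. ∎

## 7 The Algorithm

*Proof of Theorem 1.3.* By Lemma 4.2, it suffices to compute the type of an instance. We choose the constants in the following order:

1. $c$ and $t$ from Proposition 5.2;
2. $D$ from Lemma 4.3;
3. $n_0$ from Proposition 6.6;
4. $w$ from Lemma 4.3.

If $\mathrm{tw}(G)\le w$, we compute the type by Courcelle's theorem. Otherwise we put $X=V(G)$ and apply Lemma 4.3.

If the lemma returns a calm square, Proposition 6.6 gives an equivalent instance with fewer vertices. If it returns a router, Proposition 5.2 gives either such an instance or a set $X'\subsetneq X$. In the latter case $X'$ again satisfies the hypotheses of Lemma 4.3, and we repeat with $X'$. So we obtain a smaller equivalent instance after at most $|V(G)|$ repetitions.

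We then start over with the smaller instance, which happens at most $|V(G)|$ times. Every step takes fixed-parameter time with an absolute exponent, and all constants are computable. ∎

## References

[1] S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12, 1991.

[2] H. Barabash, J. Geelen, R. McCarty, C. McFarland, P. Wollan. Finding full immersions is fixed-parameter tractable in labeled tour graphs. arXiv:2611.06776.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

[4] D. Cavallaro, K. Kawarabayashi, S. Kreutzer. Edge-disjoint paths in Eulerian digraphs. STOC 2024. arXiv:2402.13716.

[5] D. Cavallaro, K. Kawarabayashi, S. Kreutzer. Well-quasi-ordering Eulerian digraphs embeddable in surfaces by strong immersion. arXiv:2509.26260.

[6] D. Cavallaro, K. Kawarabayashi, S. Kreutzer. Well-quasi-ordering Eulerian digraphs: bounded carving width. ICALP 2026. arXiv:2605.07468.

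[7] B. Courcelle. The monadic second-order logic of graphs I. *Inform. and Comput.* 85, 1990.

[8] M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.

[9] K. K. Dabrowski, F. Dross, J. Jeong, M. M. Kanté, O. Kwon, S. Oum, D. Paulusma. Computing pivot-minors. arXiv:2311.04656.

[10] F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. Hitting topological minors is FPT. STOC 2020.

[11] F. V. Fomin, M. Pilipczuk. Jungles, bundles, and fixed parameter tractability. arXiv:1112.1538.

[12] S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.* 10, 1980.

[13] H. Gaifman. On local and non-local properties. *Proceedings of the Herbrand Symposium*, 1982.

[14] E. Galby, R. Sharma, B. van der Steenhoven. Tractability of hard digraph cut problems on Eulerian instances: treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869.

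[15] J. Geelen, S. Oum. Circle graph obstructions under pivoting. *J. Graph Theory* 61, 2009.

[16] P. A. Golovach, G. Stamoulis, D. M. Thilikos. Combing a linkage in an annulus. *SIAM J. Discrete Math.* 37, 2023.

[17] P. A. Golovach, G. Stamoulis, D. M. Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. SODA 2023.

[18] M. Grohe, K. Kawarabayashi, D. Marx, P. Wollan. Finding topological subgraphs is fixed-parameter tractable. STOC 2011.

[19] T. Johnson. *Eulerian digraph immersion.* PhD thesis, Princeton University, 2002.

[20] N. Robertson, P. D. Seymour. Graph Minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.

[21] N. Robertson, P. D. Seymour. Graph Minors XXIII. Nash-Williams' immersion conjecture. *J. Combin. Theory Ser. B* 100, 2010.

[22] N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, A. Vigny. Model checking disjoint-paths logic on topological-minor-free graph classes. LICS 2024.

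[23] J. Spinrad. Recognition of circle graphs. *J. Algorithms* 16, 1994.
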